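# Fair vertex-to-vertex tilings of the plane by pairwise incongruent quadrangles, pentagons and hexagons

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $n=4,5,6$ we construct vertex-to-vertex tilings of the plane by pairwise incongruent convex $n$-gons of equal area and equal perimeter. Every perimeter above the isoperimetric threshold for such tilings occurs. For $n=4$ and $n=6$ the tilings can be arbitrarily close to the square tiling and to the regular honeycomb. This answers four questions of Frettlöh and Richter.

## 1. Introduction

A tiling is *fair* if all its tiles have the same area and the same perimeter. It is *vertex-to-vertex* if any two tiles meet in a common side, a common vertex, or not at all. Congruence includes reflections. Two tilings are *$\varepsilon$-close* if some bijection between their tiles moves corresponding vertices by at most $\varepsilon$.

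Nandakumar [9] asked for a fair tiling of the plane by pairwise incongruent triangles. The best previously known results for convex $n$-gons are the following.

- For $n=3$ there is no such tiling (Kupavskii, Pach and Tardos [7]).
- For $n\ge7$ there is none, because convex polygons with at least seven sides, area bounded below and perimeter bounded above cannot tile the plane (Niven [10]).
- For $n=4$ and $n=5$ there are such tilings (Frettlöh and Richter, [5] and [6] respectively). These are obtained by subdividing larger tiles and are not vertex-to-vertex.

Frettlöh and Richter [6] list four open questions about fair tilings by incongruent convex polygons. Are there vertex-to-vertex examples with quadrangles or pentagons? Are there vertex-to-vertex examples arbitrarily close to the square tiling? Are there examples with hexagons, vertex-to-vertex or not? Are there examples arbitrarily close to the regular honeycomb?

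We answer all four affirmatively. Put
$$P_4=4,\qquad P_5=2\sqrt{2+\sqrt3},\qquad P_6=\sqrt{8\sqrt3}.$$

**Theorem 1.** *Let $n\in\{4,5,6\}$ and $P>P_n$. There is a vertex-to-vertex tiling of the plane by pairwise incongruent convex $n$-gons of area $1$ and perimeter $P$.*

**Theorem 2.** *For every $\varepsilon>0$ there is a fair vertex-to-vertex tiling by pairwise incongruent convex quadrangles that is $\varepsilon$-close to the vertex-to-vertex tiling by unit squares. The same holds for hexagons and the regular honeycomb.*

Thus fair tilings by pairwise incongruent convex $n$-gons exist exactly for $n\in\{4,5,6\}$, whether or not they are required to be vertex-to-vertex.

For $n=4,6$ the condition $P>P_n$ is also necessary: a unit-area $n$-gon has perimeter at least $P_n$, with equality only for the regular one. For $n=5$ the condition $P\ge P_5$ is necessary, since tilings by unit-area convex pentagons have average perimeter at least $P_5$ [3, Theorem 3.5]. The only pair $(n,P)$ left undecided is therefore $(5,P_5)$.

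**Method.** Each tile imposes two equations. Hexagon and pentagon tilings have four and three vertex coordinates per tile. We treat them in Sections 2–3, using stresses, as in rigidity theory, and the inverse function theorem.

Quadrangle tilings have only two coordinates per tile. We treat them in Sections 4–7 by an infinite sequence of bifurcations, each of which enlarges the period. This is in the spirit of the periodic approximations of Anosov and Katok [1]. Each single bifurcation follows the argument of Crandall and Rabinowitz [4].

**Conventions.** We write $x\times y=\det(x,y)$ and $\hat x=x/|x|$, and $x^\perp$ is $x$ rotated by $+\pi/2$.

A uniformly small displacement of the vertices of a periodic vertex-to-vertex tiling by convex $n$-gons gives another vertex-to-vertex tiling by convex $n$-gons. Indeed, the piecewise affine extension of the displacement to a periodic triangulation has Lipschitz constant less than $1$, so adding it to the identity gives a homeomorphism. We use this without further comment.

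## 2. A deformation criterion

Let $\mathcal T$ be a fair vertex-to-vertex tiling by convex polygons, invariant under a lattice $\Lambda$. A *displacement* $w$ assigns a vector to every vertex, with no growth condition. Let $(Aw)(T)$ be the resulting first-order change of $(\operatorname{area}T,\operatorname{per}T)$. A *flex* is a real displacement with $Aw=0$.

A *stress* is a family $y_T=(\lambda_T,\mu_T)\in\mathbb C^2$ such that, at every vertex $v$,
$$\sum_{T\ni v}\big(\lambda_T\nabla_v\operatorname{area}T+\mu_T\nabla_v\operatorname{per}T\big)=0. \tag{1}$$
It is *trivial* if $\lambda$ is constant and $\mu=0$. It is a *Bloch stress* if $y_{T+k}=\chi(k)y_T$ for some homomorphism $\chi:\Lambda\to\mathbb C^*$.

Call an edge $e$ *special* if some flex changes its length to first order, and every edge of the same length is a $\Lambda$-translate of $e$.

**Proposition 3.** *Suppose every Bloch stress is trivial and every tile has two special edges. Then arbitrarily close to $\mathcal T$ there are vertex-to-vertex tilings whose tiles are pairwise incongruent and have the same area and perimeter as those of $\mathcal T$.*

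*Proof.* **Step 1: the image of $A$.** Let $F$ be the $\mathbb C[\Lambda]$-module of finitely supported maps $\mathcal T\to\mathbb C^2$. Let $F_0$ be the submodule where the first components sum to zero. Let $F_1\subseteq F_0$ be the image under $A$ of the finitely supported complex displacements. We claim that $F_1=F_0$.

Otherwise $F_0/F_1$ is a nonzero finitely generated module. It has a simple quotient, which is one-dimensional by the Nullstellensatz. Extend the quotient map $F_0\to\mathbb C$ linearly to $F$. This gives a nontrivial stress with
$$y_{T+k}=\chi(k)y_T+(c(k),0)$$
for a homomorphism $\chi$ and some numbers $c(k)$.

Since translations commute, $(\chi(k)-1)c(k')=(\chi(k')-1)c(k)$. So if $\chi\ne1$, adding a constant to $\lambda$ makes $c=0$.

If $\chi=1$, then $c$ extends to a linear map $\mathbb R^2\to\mathbb C$. Choose representatives of the vertices modulo $\Lambda$, and let $v-k(v)$ be the representative of $v$. Take the inner product of (1) with $U\in\mathbb R^2$, sum over the representatives, and regroup by tiles modulo $\Lambda$. Translations change neither area nor perimeter. What remains says that the displacement $v\mapsto c(k(v))U$ preserves, to first order, the total area of the tiles in one period. This displacement is the linear field $c(v)U$ plus a periodic field, so the change in question is $c(U)\operatorname{covol}\Lambda$. Hence $c=0$ again.

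In both cases we get a nontrivial Bloch stress, a contradiction.

**Step 2: the nonlinear equations.** Orient the edges $\Lambda$-invariantly. By Step 1 we can choose, equivariantly under $\Lambda$, finitely supported real displacements $u_e$ and $u_T$ with the following first-order effects on areas and perimeters, and no others:

- $u_e$ changes the areas to the left and right of $e$ by $+1$ and $-1$;
- $u_T$ changes the perimeter of $T$ by $+1$.

Let $u\in\ell^\infty$ be a small displacement. For $e=(v,v')$ put $\phi_e(u)=\frac12u(v)\times u(v')$. Let $N_T(u)$ be the change of $\operatorname{per}T$ minus its linear part. By the shoelace formula, the exact change of all areas and perimeters is $A\,G(u)$, where
$$G(u)=u+\sum_e\phi_e(u)u_e+\sum_TN_T(u)u_T .$$
The map $G$ is analytic near $0$ in $\ell^\infty$, and $G'(0)$ is the identity. So $G^{-1}$ maps a small ball $\mathcal B$ in the Banach space of bounded flexes analytically to displacements preserving all areas and perimeters.

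**Step 3: incongruence.** Let $e$ be special, and let $w$ be a flex changing its length. Take a large circle around $e$ through no vertex, and let $w_0$ equal $w$ inside it and $0$ outside.

Then $Aw_0\in F_0$ is supported on the tiles meeting the circle, and these tiles are connected through common edges. So $Aw_0=Aw_1$ for a combination $w_1$ of displacements $u_{e'},u_T$ supported within bounded distance of the circle. Thus $w_0-w_1$ is a finitely supported flex changing the length of $e$.

Let $k\in\Lambda\setminus\{0\}$. The rates at which this flex changes the lengths of the edges $e+jk$, $j\in\mathbb Z$, are not all equal. Hence some translate of it changes the lengths of $e$ and $e+k$ at different rates. The difference of these two lengths is therefore a nonzero analytic function on $\mathcal B$. By Baire's theorem, there are arbitrarily small points of $\mathcal B$ at which all these countably many functions are nonzero.

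In the corresponding tilings each special edge has a length that no other edge has. Two congruent tiles would share two edges, and so would coincide. ∎

## 3. Hexagons and pentagons

Let $e_1,e_2,e_3$ be vectors in counterclockwise order, with consecutive angles less than $\pi$. Put $s=\hat e_1+\hat e_2+\hat e_3$. Let $(i,j,l)$ denote a cyclic permutation of $(1,2,3)$.

At a vertex with edge vectors $e_1,e_2,e_3$, let $T_i$ be the tile between $e_j$ and $e_l$. Equation (1) reads
$$\sum_iM_iy_{T_i}=0,\qquad M_i(\lambda,\mu)=\tfrac\lambda2(e_j-e_l)^\perp+\mu(\hat e_j+\hat e_l).$$
The same equation holds at the image of this vertex under a half-turn. Note that
$$(M_1+M_2+M_3)(\lambda,\mu)=2\mu s,\qquad (M_j+M_l-M_i)(\lambda,\mu)=-\lambda(e_j-e_l)^\perp+2\mu\hat e_i. \tag{2}$$
The second map is invertible if $e_i\cdot(e_j-e_l)\ne0$.

### 3.1 Proof of Theorems 1 and 2 for hexagons

Let $\Lambda$ be generated by the differences $e_i-e_j$, and join each $v\in\Lambda$ to the three points $v+e_i$. This gives a tiling $\mathcal H(e_1,e_2,e_3)$ by translates of a centrally symmetric convex hexagon. Its area is $\sum e_i\times e_j$ and its perimeter is $2\sum|e_i|$. Assume that
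$$\sum_i(s\cdot e_i)(s\times\hat e_i)\ne0,\qquad e_i\cdot(e_j-e_l)\ne0,\qquad |e_i|\ne|e_j|\qquad(i=1,2,3). \tag{3}$$
We show that Proposition 3 applies.

All edges are special. Indeed, we can vary all three lengths with constant sum, and then restore the area by rotating $e_1$, because $e_1\cdot(e_2-e_3)\neq0$.

For a nonzero Bloch stress write $y_{T_i}=x_iy$ with $x_i\in\mathbb C^*$ and $y=(\lambda,\mu)\neq0$. Put $m_i=M_iy$. The two classes of vertices give
$$\sum x_im_i=0,\qquad\sum x_i^{-1}m_i=0.$$

Suppose the $m_i$ do not span $\mathbb C^2$. Then $\mu\ne0$, and by (2) they are all multiples of $s\ne0$. So
$$0=s\times m_i=\tfrac\lambda2\,s\cdot(e_j-e_l)-\mu\, s\times\hat e_i .$$
Multiplying by $s\cdot e_i$ and summing over $i$ contradicts (3).

Hence the $m_i$ span $\mathbb C^2$, the two relations are proportional, and we may take $x_i=\pm1$. By (2) and (3) the signs must all agree, and then $\mu=0$. So the stress is trivial.

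*Theorem 1.* Let $P>P_6$. Fix directions $\hat e_i$ with $s\ne0$ and with mutual angles sufficiently close to $2\pi/3$. On the triangle of lengths $\sum|e_i|=P/2$, the area is a strictly concave quadratic function. It exceeds $1$ at the centre and vanishes at the corners. So it equals $1$ on an arc of an ellipse inside the triangle. Each condition in (3) fails only on the zero set of a nonzero linear form in the lengths. Thus (3) holds at all but finitely many points of the arc.

*Theorem 2.* Identify $\mathbb R^2$ with $\mathbb C$ and put $e_i=\omega_i+d$, where the $\omega_i$ are the cube roots of unity. The lattice does not depend on $d$, so the tiling is $|d|$-close to the regular honeycomb. We have
$$s=\tfrac32d+O(|d|^2),\qquad \sum e_i^2/|e_i|=-\tfrac32\bar d+O(|d|^2).$$
The first expression in (3) therefore equals
$$\tfrac12\operatorname{Im}\Big(\bar s^{\,2}\sum e_i^2/|e_i|\Big)=\tfrac{27}{16}\operatorname{Im}d^3+O(|d|^4).$$
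The other conditions say that $d\cdot(\omega_j-\omega_l)\ne0$. So (3) holds for all small $d\ne0$ on any ray with $\operatorname{Im}d^3\ne0$. ∎

### 3.2 Proof of Theorem 1 for pentagons

Cut each tile of $\mathcal H(e_1,e_2,2e_3)$ along the segment joining the midpoints of its two sides parallel to $e_3$. This gives a periodic vertex-to-vertex tiling by congruent house-shaped pentagons. They have roof edges $e_1,e_2$, two walls $e_3$, and base $k=e_2-e_1$.

For a Bloch stress write $\chi(k)=\zeta^2$, $y_{T_3}=y$, $y_{T_1}=\zeta y'$ and $y_{T_2}=\zeta^{-1}y'$. The vertices of degree three give
$$M_3y+(\zeta M_1+\zeta^{-1}M_2)y'=0,\qquad M_3y'+(\zeta^{-1}M_1+\zeta M_2)y=0. \tag{4}$$
At the vertex of degree four shared by $T_1$ and $T_2$, the other two tiles carry the values $\nu\zeta y$ and $\nu\zeta^{-1}y$ for some $\nu\in\mathbb C^*$. The equation there is
$$(\zeta-\zeta^{-1})H(\nu y+\nu'y')+(\zeta+\zeta^{-1})V(\nu y-\nu'y')=0 \tag{5}$$
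with $\nu'=1$, where
$$H(\lambda,\mu)=-\tfrac\lambda2e_3^\perp+\mu\hat k,\qquad V(\lambda,\mu)=\tfrac\lambda2k^\perp+\mu\hat e_3.$$

The determinant $\Delta$ of (4) is invariant under $\zeta\mapsto-\zeta$ and $\zeta\mapsto\zeta^{-1}$. So it is a polynomial of degree at most two in $c=(\zeta+\zeta^{-1})^2$. It vanishes at $c=4$ because of the trivial stress.

**Symmetric houses.** Let $e_1=(-\cos\varphi,-\sin\varphi)$, $e_2=(\cos\varphi,-\sin\varphi)$ and $e_3=(0,h)$. For $\varphi=\pi/6$,
$$\frac{\operatorname{per}^2}{\operatorname{area}}=\frac{(2+\sqrt3+2h)^2}{\sqrt3\,(h+1/4)}.$$
This equals $P_5^2$ at $h=(1+\sqrt3)/2$. For larger $h$ it has positive derivative and tends to infinity. Choose $h>(1+\sqrt3)/2$ for which it equals $P^2$. After any small change of $e_1,e_2,\hat e_3$, we can and do restore the value $P^2$ by a small change of $|e_3|$.

First move $\varphi$ slightly away from $\pi/6$, so that $s\ne0$. The first components of $M_1y,M_2y,M_3y$ are $r(y),-r(y),0$, where
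$$r(\lambda,\mu)=\tfrac\lambda2(h+\sin\varphi)+\mu\cos\varphi.$$
The kernel of $r$ is spanned by $y_0=(2\cos\varphi,-h-\sin\varphi)$. We have $M_1y_0=M_2y_0=(0,m)$ and $M_3y_0=(0,m')$, where
$$m=(1-\sin\varphi)(1-h)<0,\qquad m'=2(h\sin\varphi-\cos2\varphi)>0.$$
Moreover $m'+2m=2(2\sin\varphi-1)(h+\sin\varphi)\ne0$. Hence $\Delta$ is a nonzero multiple of $(c-4)(c-c_0)$, where $c_0=(m'/m)^2\notin\{0,4\}$.

If $c=c_0$, then in any nonzero solution of (4) both $y$ and $y'$ are nonzero multiples of $y_0$. The vectors
$$Hy_0=(h\cos\varphi-h-\sin\varphi,\,0),\qquad Vy_0=(0,\,2\cos^2\varphi-h-\sin\varphi)$$
are independent. So (5), viewed as an equation for $(\nu,\nu')\in\mathbb C^2$, forces $\nu=\nu'=0$.

**Nearby houses.** For nearby $e_1,e_2,e_3$, the roots of $\Delta$ are $4$ and a number near $c_0$. Normalize $(y,y')$ and $(\nu,\nu')$ to unit vectors. By compactness, for all sufficiently nearby houses every nonzero Bloch stress has $c=4$. Choose such a house with $e_3\cdot k\ne0$ and $|e_1|\ne|e_2|$.

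For a nonzero Bloch stress we may then take $\zeta=1$. Subtracting and adding the equations (4) and using (2) gives $y=y'$ and $\mu=0$. Then (5) gives $\nu=1$, so the stress is trivial.

The two roof edges are special. Their lengths differ from each other and from those of the walls and the base. Any variation of $e_1,e_2$ can be compensated: restore the perimeter by changing $|e_3|$, and restore the area by rotating $e_3$, which is possible as $e_3\cdot k\ne0$. Now apply Proposition 3 and rescale. ∎

## 4. Quadrangles: the set-up

The notation from here on is independent of Sections 2–3.

### 4.1 Periodic solutions

Let $e_1,e_2$ be the standard basis, and put
$$\mathcal C=\pm(\tfrac12,\tfrac12)+2\mathbb Z^2,\qquad\mathcal V=\pm(\tfrac12,-\tfrac12)+2\mathbb Z^2 .$$
The *corners* of $x\in\mathcal C$ are $x+e_1,\ x+e_2,\ x-e_1,\ x-e_2\in\mathcal V$. They span squares of area $2$ that tile the plane, and the origin is the midpoint of an edge.

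Fix $p>4\sqrt2$, and let $\mathcal L$ be either $\{I\}$ or $SL_2(\mathbb R)$. A *configuration* is a pair $f=(L,u)$ with $L\in\mathcal L$ and $u:\mathcal V\to\mathbb R^2$ bounded. We use the supremum norm on $u$.

Let $Q_x(f)$ be the quadrangle with vertices $Lv+u(v)$, where $v$ runs through the corners of $x$. In all configurations below, $u$ is so small that the $Q_x(f)$ form a vertex-to-vertex tiling by convex quadrangles. Put
$$\Phi(f)(x)=\big(\operatorname{area}Q_x(f)-2,\ \operatorname{per}Q_x(f)-p\big).$$

The letter $\Lambda$ denotes a subgroup of finite index in $2\mathbb Z^2$, and $\Lambda^*=\{\theta:\theta\cdot\Lambda\subseteq2\pi\mathbb Z\}$. Let $\mathcal U_\Lambda$ be the space of odd $\Lambda$-periodic maps $\mathcal V\to\mathbb R^2$. Let $\mathcal Y_\Lambda$ be the space of even $\Lambda$-periodic maps $\mathcal C\to\mathbb R^2$ whose first component has mean zero. For $u\in\mathcal U_\Lambda$ we have $Q_{-x}=-Q_x$, and the mean area is $2\det L=2$. Thus
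$$\Phi:\mathcal L\times\mathcal U_\Lambda\to\mathcal Y_\Lambda .$$

A zero $f$ of this map is *regular* if the differential at $f$ is onto. The nearby zeros then form a manifold $M$. The zero $f$ is *separated* if no tile has a nontrivial symmetry and
$$Q_x\cong Q_y\ \Longrightarrow\ y\in\pm x+\Lambda. \tag{6}$$
Since $f$ has finitely many tile shapes, (6) then holds for every sufficiently close configuration, periodic or not.

### 4.2 Waves

We attach to $f$ three operators on complex displacements $w,w':\mathcal V\to\mathbb C^2$.

- $(Aw)(x)$ is the first derivative of $(\operatorname{area}Q_x,\operatorname{per}Q_x)$.
- $B(w,w')(x)$ is the second derivative of the same pair.
- $(Sw)(x)$ is the first derivative of the six distances between the vertices of $Q_x$.

The values at $x$ depend only on the displacements at the corners of $x$, with real $\Lambda$-periodic coefficients. Also $AJ=JA$, where $(Jw)(v)=-w(-v)$ on $\mathcal V$ and $(Jg)(x)=g(-x)$ on $\mathcal C$. We call any triple $(A,B,S)$ with these properties a *$\Lambda$-system*. The $\Lambda$-systems form a finite-dimensional space.

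For $\theta\in\mathbb R^2$, a *$\theta$-wave* on $\mathcal V$ or $\mathcal C$ is $e^{i\theta\cdot v}$ times a $\Lambda$-periodic function of $v$. When $\theta$ varies, we identify a wave with its periodic factor. Let $W_\theta$ be the space of $\mathbb C^2$-valued $\theta$-waves on $\mathcal V$.

The operator $A$ maps $W_\theta$ to the space of $\mathbb C^2$-valued $\theta$-waves on $\mathcal C$, which has the same dimension. It commutes with the antilinear involution $w\mapsto\overline{Jw}$. This involution preserves $\theta$-waves, and its action on periodic factors does not depend on $\theta$. In bases of vectors fixed by it, $A$ is therefore given by a *real* square matrix.

The determinant $D(\theta)$ of this matrix is a real trigonometric polynomial, of degree bounded in terms of $\Lambda$. Its zero set $Z$ satisfies $Z=-Z=Z+\Lambda^*$. We write $D(f,\theta)$ and $Z(f)$ for the system of $f$.

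A zero is *simple* if $\nabla D\ne0$ there. At a simple zero $\theta$, the kernel of $A$ on $W_\theta$ is one-dimensional. For the system of a configuration, the points of $\Lambda^*$ are non-simple zeros, because $A$ kills all constants.

If $\Lambda'\subseteq\Lambda$, the space of $\theta$-waves for $\Lambda'$ is $\bigoplus_\rho W_{\theta+\rho}$, where $\rho$ runs through representatives of $\Lambda'^*/\Lambda^*$. Hence
$$D_{\Lambda'}(\theta)=\text{const}\cdot\prod_\rho D_\Lambda(\theta+\rho),\qquad\text{const}\ne0. \tag{7}$$

### 4.3 Triads

The following notion is modelled on three-wave resonance in the theory of nonlinear waves.

**Definition.** Let $\theta_1,\theta_2,\theta_3$ be simple zeros with $\theta_1+\theta_2+\theta_3=0$, and let $w_i$ span the kernel of $A$ on $W_{\theta_i}$. They form a *triad* if the following conditions hold.

- **(T1)** The tangent of $Z$ at $\theta_3$ is parallel to neither of the tangents at $\theta_1,\theta_2$. Also $\theta_1-\theta_2\notin Z$.
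- **(T2)** $B(w_i,w_j)\notin AW_{\theta_i+\theta_j}$ for $i\ne j$.
- **(T3)** For $i=1,2$, we have $S(\operatorname{Re}\zeta w_i)(x)\ne0$ for all $x\in\mathcal C$ and $\zeta\in\mathbb C^*$.
- **(T4)** For $i=1,2$, the curve $Z$ has nonzero curvature at $\theta_i$. If a map $\theta\mapsto r\theta+\rho$ with $r>0$ sends a neighbourhood of $\theta_i$ in $Z$ into $Z$, then $r=1$ and $\rho\in\Lambda^*$.

The definition is symmetric in $\theta_1$ and $\theta_2$. Condition (T4) will let us bifurcate, (T3) will make the new tiles incongruent, and (T1)–(T2) will let us continue.

**Lemma 4.** *Let $D$ be a nonzero trigonometric polynomial of degree at most $N$. Suppose it vanishes on an analytic arc $\Gamma$ of nonzero curvature and on $r\Gamma+\rho$, where $r>0$. Then $r$ lies in a finite set depending only on $N$.*

*Proof.* Parametrize a subarc by its slope $m$ as $(\alpha(m),\beta(m))$, and put $z=e^{i\alpha}$, $w=e^{i\beta}$. Some irreducible polynomial $G(z,w)$ of bounded degree vanishes on it. As $z$ is not constant, $G$ involves $w$. Differentiation gives $zG_z+mwG_w=0$ on the subarc.

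Since $G$ does not divide $wG_w$, the resultant of $G$ and $zG_z+mwG_w$ with respect to $w$ is nonzero. So $z(m)$ satisfies a nonzero polynomial equation in $(z,m)$ of bounded degree. The same holds for the corresponding function $\tilde z(m)$ of $r\Gamma+\rho$, and $\tilde z'/\tilde z=rz'/z$.

Continue both functions analytically towards a zero of the nonconstant algebraic function $z$, possibly at $m=\infty$. Their leading Puiseux exponents there satisfy $\tilde\nu=r\nu$ with $\nu>0$. Both exponents are slopes of Newton polygons of bounded size, so there are finitely many possibilities. ∎

**Lemma 5.** *Let $(\theta_1,\theta_2,\theta_3)$ be a triad of a $\Lambda$-system. For every sufficiently close $\Lambda$-system, each zero sufficiently close to $\theta_1$ is the first member of a unique nearby triad. The same holds for second members.*

*Proof.* By (T1) and the implicit function theorem, the given zero extends uniquely to a nearby triple of simple zeros with sum $0$. Kernels and ranges of matrices of constant rank vary continuously. So (T1)–(T3) and the curvature condition persist.

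Suppose the rest of (T4) fails near $\theta_i$ for a sequence of systems tending to the given one, with maps $r_k\theta+\rho_k$. In a fixed small neighbourhood of $\theta_i$, their zero sets are single analytic arcs $\Gamma_k\to\Gamma$, on each of which the tangent direction is injective. By analyticity, $r_k\Gamma_k+\rho_k$ lies in the $k$-th zero set.

By Lemma 4, after reducing modulo $\Lambda^*$ and passing to a subsequence, $r_k=r$ and $\rho_k\to\rho$. Condition (T4) for the limit gives $r=1$ and $\rho\in\Lambda^*$. So we may assume $0\ne\rho_k\to0$. For large $k$, translation by $\rho_k$ then maps the middle part of $\Gamma_k$ into $\Gamma_k$. This contradicts the injectivity of the tangent direction. ∎

## 5. Frequencies without resonant multiples

We regard $\mathbb T=\mathbb R/2\pi\mathbb Z$ as the unit circle. For frequencies, the words *semialgebraic* and *Nash* (analytic and semialgebraic) refer to this structure on $\mathbb T^2$. We use three standard facts from [2, Chapter 2]:

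- implicit functions defined by Nash equations are Nash;
- a semialgebraic set has the same dimension as its Zariski closure;
- semialgebraic maps do not raise dimension, and they preserve it if their fibres are finite.

The next lemma is a weak form of Laurent's theorem on torsion points [8]. We include its short proof.

**Lemma 6.** *Let $E\subset\mathbb T^n$ be semialgebraic of dimension less than $n$. There is a finite set $F\subset\mathbb Z^n\setminus\{0\}$ such that, for every large prime $q$, each $y\in E$ with $qy=0$ satisfies $a\cdot y=0$ for some $a\in F$.*

*Proof.* Some nonzero trigonometric polynomial $\sum c_ae^{ia\cdot y}$ vanishes on $E$. Let $K$ be the field generated by its coefficients. The algebraic numbers in $K$ form a number field. So $1+X+\dots+X^{q-1}$ is irreducible over $K$ for all large primes $q$.

Thus a $K$-linear relation among fewer than $q$ distinct $q$-th roots of unity is trivial. Hence two of the numbers $e^{ia\cdot y}$ coincide, and we can take $F$ to be the set of differences of distinct exponents. ∎

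**Lemma 7.** *Let $\Omega\subset\mathbb R^2$ be a closed axis-parallel square of side less than $2\pi$. Let $\tau$ be a Nash function near $\Omega$ whose level sets in $\Omega$ meet each line in finitely many points. Let $H(t,\cdot)$ be nonzero trigonometric polynomials of bounded degree whose coefficients are Nash in $t$.*

*Suppose that $H(\tau(\theta),r\theta+\rho)\not\equiv0$ on $\Omega$ for all rational $r\notin\{0,\pm1\}$ and all $\rho\in\mathbb R^2$. Then, as $q\to\infty$ through the primes, all but $o(q^2)$ points $\theta\in\Omega\cap\frac{2\pi}q\mathbb Z^2$ satisfy*
$$H(\tau(\theta),j\theta)\ne0\qquad\text{for all } j\not\equiv0,\pm1\pmod q.$$

*Proof.* Let $\theta=2\pi k/q$ violate the conclusion for some $j$. The set
$$E=\{(\theta,\omega)\in\Omega\times\mathbb T^2:H(\tau(\theta),\omega)=0\}$$
has dimension at most $3$ and contains $(\theta,j\theta)$. By Lemma 6,
$$a\cdot k+j\,b\cdot k\equiv0\pmod q \tag{8}$$
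for one of finitely many nonzero pairs $(a,b)\in\mathbb Z^2\times\mathbb Z^2$. We count the possible $k$ for each pair.

*Case 1: $a,b$ are linearly dependent.* Write $a=-nc$ and $b=mc$, with integers $m,n$ and $c\in\mathbb Z^2\setminus\{0\}$. Discard the $O(q)$ points with $c\cdot k\equiv0$. For the others, $mj\equiv n$.

Since $j\not\equiv0,\pm1$ and $q$ is large, $m\ne0$ and $r=n/m\notin\{0,\pm1\}$. In $\mathbb T^2$ we have $j\theta=r\theta+\rho$ with $m\rho=0$. So $\theta$ lies in the zero set of one of finitely many nonzero analytic functions on $\Omega$. Such a set is compact and null, so it contains $o(q^2)$ grid points.

*Case 2: $a,b$ are linearly independent.* Let $E'\subseteq E$ be defined by $a\cdot\theta+b\cdot\omega=0$ in $\mathbb T$. On $E'$ the map $(\theta,\omega)\mapsto(\tau(\theta),\omega)$ has finite fibres, by the assumption on level sets. Its image lies in $\{H=0\}$. Hence $\dim E'\le2$.

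Apply Lemma 6 to the image of $E'$ under $(\theta,\omega)\mapsto(\theta,a\cdot\omega)\in\mathbb T^3$. We obtain $a'\cdot k+lj\,a\cdot k\equiv0$ for one of finitely many nonzero pairs $(a',l)$. Together with (8) this gives
$$(a'\cdot k)(b\cdot k)-l\,(a\cdot k)^2\equiv0\pmod q .$$
This quadratic form is nonzero because $a,b$ are independent. So it has $O(q)$ zeros modulo $q$. ∎

## 6. The induction

Call $(f,\Lambda)$ *good* if

1. $f\in\mathcal L\times\mathcal U_\Lambda$ is a regular, separated zero of $\Phi$;
2. its $\Lambda$-system has a triad $(\theta_1,\theta_2,\theta_3)$;
3. the function $g\mapsto D(g,\theta_1)$ on $M$ has nonzero differential at $f$.

**Proposition 8.** *Let $(f,\Lambda)$ be good and $0\ne\lambda_0\in\Lambda$. There are good pairs $(f',\Lambda')$ with $f'$ arbitrarily close to $f$, with $\Lambda'$ of odd prime index in $\Lambda$, and with $\lambda_0\notin\Lambda'$.*

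*Proof.* **Step 1: choosing the frequency.** The map $\Phi$ is Nash. Choose a Nash arc $f_t$ in $M$ with $f_0=f$ and $\partial_tD(f_t,\theta_1)\ne0$. On a small square $\Omega$ centred at $\theta_1$, the equation $D(f_t,\theta)=0$ defines a Nash function $t=\tau(\theta)$. Its level curves have nonzero curvature.

By Lemma 5, choose triads $(\eta_1(t),\eta_2(t),\eta_3(t))$ of $f_t$ with $\eta_i(0)=\theta_i$. Keeping a suitable coordinate of $\eta_1$ fixed makes them Nash in $t$. Put $\eta_4=\eta_1-\eta_2$ and $\eta_0=0$. None of $\eta_1,\dots,\eta_4$ lies in $\Lambda^*$, since $\Lambda^*$ consists of non-simple zeros. Let
$$H(t,\omega)=\prod_{i=0}^4D(f_t,\eta_i(t)+\omega).$$

Suppose $r\ne0$ and $D\big(f_{\tau(\theta)},\eta_i(\tau(\theta))+r\theta+\rho\big)$ vanishes identically on $\Omega$. Restrict to the arc $\tau=0$. By (T4) and $Z=-Z$, we get $r=\pm1$ and $\eta_i(0)+\rho\in\Lambda^*$.

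So Lemma 7 applies. Moreover, the eight functions with $i\ge1$, $r=\pm1$, $\rho=0$ are not identically zero, and hence vanish at only $o(q^2)$ grid points.

For a large prime $q$ we can therefore fix $\theta\in\Omega\cap\frac{2\pi}q\mathbb Z^2$ with $\theta\cdot\lambda_0\notin2\pi\mathbb Z$ and with the following property. Writing $f_*=f_{\tau(\theta)}$, $Z=Z(f_*)$ and $\eta_i=\eta_i(\tau(\theta))$, we have
$$j\theta\notin Z\quad(j\not\equiv0,\pm1),\qquad\eta_i+j\theta\notin Z\quad(j\not\equiv0,\ 1\le i\le4). \tag{9}$$
As $\Omega$ is small, $f_*$ is regular, separated and as close to $f$ as we wish. Also $D(\cdot,\theta)$ has nonzero differential on $M$ at $f_*$. By Lemma 5, $f_*$ has a triad $(\theta,\theta',\theta'')$ close to the original one. Denote its kernel waves by $w,w',w''$, normalized so that $\overline{Jw}=w$.

Put $\Lambda'=\{\lambda\in\Lambda:\theta\cdot\lambda\in2\pi\mathbb Z\}$. It has index $q$ and omits $\lambda_0$, and $\Lambda'^*=\Lambda^*+\mathbb Z\theta$. Write $D'$ for $D_{\Lambda'}$.

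The triple $(\eta_1,\eta_2,\eta_3)$ is also a triad of $f_*$ with respect to $\Lambda'$. Indeed, simplicity and (T1) follow from (7) and (9). Conditions (T2) and (T3) are unchanged, since $A$ respects the decomposition into $\Lambda$-waves. For (T4), an analytic arc in $\bigcup_j(Z+j\theta)$ lies in a single $Z+j\theta$.

**Step 2: bifurcation.** Fourier decomposition gives
$$\mathcal U_{\Lambda'}=\mathcal U_\Lambda\oplus\bigoplus_{j=1}^{(q-1)/2}\mathcal U_j,\qquad\mathcal Y_{\Lambda'}=\mathcal Y_\Lambda\oplus\bigoplus_{j=1}^{(q-1)/2}\mathcal Y_j .$$
Here $\mathcal U_j$ and $\mathcal Y_j$ consist of the real parts of the $j\theta$-waves fixed by the involution of Section 4.2.

At $g\in M$, the differential of $\Phi$ on $\mathcal L\times\mathcal U_{\Lambda'}$ is block diagonal, and block $j\geq1$ has determinant $D(g,j\theta)$. At $f_*$, the $\Lambda$-periodic block is onto and the blocks $j\ge2$ are invertible. Block $1$ has kernel $\mathbb R\operatorname{Re}w$.

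Choose bases in which block $1$ at $f_*$ is $\operatorname{diag}(0,I)$, with $\operatorname{Re}w$ as the first basis vector of $\mathcal U_1$. Let $s$ be the first coordinate in $\mathcal U_1$, and let $\phi$ be the first coordinate of $\Phi$ in $\mathcal Y_1$.

Near $f_*$, the vanishing of all other coordinates of $\Phi$ defines an analytic manifold $N$, with tangent space $T_{f_*}M\oplus\mathbb R\operatorname{Re}w$. It contains $M$ as the hypersurface $s=0$. Hence $\phi=sh$ on $N$, with $h$ analytic.

At $g\in M$ write block $1$ as $\left(\begin{smallmatrix}a&b\\c&E\end{smallmatrix}\right)$. The vector $(1,-E^{-1}c)\in\mathcal U_1$ is tangent to $N$, so
$$h(g)=a-bE^{-1}c=\text{const}\cdot D(g,\theta)/\det E .$$
Thus $h(f_*)=0$, and $dh$ is nonzero on $T_{f_*}M$.

It follows that $\{h=0\}$ contains an analytic curve $g_s$, parametrized by the coordinate $s$, with
$$g_0=f_*,\qquad\dot g_0=\operatorname{Re}w+m,\qquad m\in T_{f_*}M.$$
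For small $s\ne0$ we have $d\phi=s\,dh\ne0$ on $T_{g_s}N$. So $g_s$ is a regular zero for $\Lambda'$. We view $m$ as a displacement; it is the sum of a linear map and a $\Lambda$-periodic map.

**Step 3: separation.** Suppose $Q_x(g_s)\cong Q_y(g_s)$. By (6) for $f_*$, after replacing $y$ by $-y$ if necessary, we have $y=x+\lambda$ with $\lambda\in\Lambda$. As $Q_x(f_*)$ has no symmetry, the congruence matches corresponding corners. So the two vectors of six distances agree.

The difference of these two vectors vanishes at $s=0$, and its derivative there is
$$S\big(\operatorname{Re}[(e^{i\theta\cdot\lambda}-1)w]\big)(x),$$
since the contributions of $m$ cancel. By (T3) this is nonzero unless $\lambda\in\Lambda'$. There are finitely many pairs $x,y$ modulo $\Lambda'$. Hence $g_s$ is separated for $\Lambda'$ for all small $s\ne0$.

**Step 4: the zero curve moves along the new branch.** We claim that $D'(g_s,\omega)$ has zeros $(s,\omega)$ arbitrarily close to $(0,\eta_2)$ at which $\partial_sD'\ne0$.

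Suppose not. Since $\eta_2$ is a simple zero, the zero curve of $D'(g_s,\cdot)$ near $\eta_2$ is then independent of $s$. Let $\Gamma$ be the arc of $Z$ near $\theta_2$; it contains both $\eta_2$ and $\theta'$. By analyticity, $D'(g_s,\omega)=0$ for all small $s$ and all $\omega\in\Gamma$.

By (9), all $\omega\in\Gamma$ outside a discrete set satisfy $\omega+j\theta\notin Z$ for $j\not\equiv0$. Fix such an $\omega$. On the $\omega$-waves for $\Lambda'$, the operator of $g_s$ is singular for all small $s$ and has corank one at $s=0$. So it has an analytic kernel vector
$$w_\omega+sy+s^2z+\cdots,$$
where $w_\omega$ spans the kernel of $A$ on $W_\omega$. Here $A$ and $B$ are the operators of $f_*$. We choose $w_\omega$ continuous in $\omega\in\Gamma$, with $w_{\theta'}=w'$.

Denote components of frequency $\omega+j\theta$ by a subscript $j$. After multiplying the kernel vector by a factor $1+cs$, we may assume that $y_0$ is orthogonal to $w_\omega$.

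The operator of $g_s$ has the expansion
$$A+sB\big(m+\tfrac12w+\tfrac12\bar w,\ \cdot\,\big)+s^2A_2+\cdots .$$
At order $s$ we obtain
$$Ay_0=-B(m,w_\omega),\qquad Ay_1=-\tfrac12B(w,w_\omega),\qquad Ay_{-1}=-\tfrac12B(\bar w,w_\omega).$$
At order $s^2$ and frequency $\omega$ we obtain
$$\tfrac12B(\bar w,y_1)+\tfrac12B(w,y_{-1})+B(m,y_0)+(A_2w_\omega)_0\in AW_\omega. \tag{10}$$

Now let $\omega\to\theta'$ through such points.

- The wave $y_0$ stays bounded, because $A$ has constant corank one along $\Gamma$.
- The wave $y_{-1}$ stays bounded, because $\theta'-\theta\notin Z$.
- We have $\|y_1\|\to\infty$, because $B(w,w')\notin AW_{\theta+\theta'}$.

Along a subsequence, $y_1/\|y_1\|$ therefore tends to a nonzero kernel element in $W_{\theta+\theta'}=W_{-\theta''}$. This is a multiple of $\overline{w''}$.

Divide (10) by $\|y_1\|$ and pass to the limit. The spaces $AW_\omega$ vary continuously along $\Gamma$, so $B(\bar w,\overline{w''})\in AW_{\theta'}$. Conjugating gives $B(w,w'')\in AW_{\theta+\theta''}$, contrary to (T2). This proves the claim.

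By continuity we may take $s\ne0$ in the claim. By Lemma 5 for $\Lambda'$, the point $\omega$ is the second member of a triad of $g_s$. Interchanging the first two members shows that $(g_s,\Lambda')$ is good. ∎

**Proposition 9.** *If $(f,\Lambda)$ is good, then arbitrarily close to $f$ there are configurations $f^*$ with $\Phi(f^*)=0$ and pairwise incongruent tiles.*

*Proof.* Starting from $(f_0,\Lambda_0)=(f,\Lambda)$, iterate Proposition 8. We obtain good pairs $(f_k,\Lambda_k)$, $f_k=(L_k,u_k)$, with $\bigcap\Lambda_k=\{0\}$.

At each stage choose $\delta_k>0$ so that (6) for $\Lambda_k$ holds within distance $\delta_k$ of $f_k$. We may take $\delta_0$ as small as we like. Make the later steps so small that $f_k$ converges to a configuration $(L,u)$ lying within $\delta_k$ of $f_k$ for every $k$.

It remains to remove the central symmetry. Let $(z_k)$ be a sequence in which every point of $\mathbb Z^2$ occurs infinitely often. Put $c_0=0$, and choose $c_{k+1}\in c_k+\Lambda_k$ such that
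$$z_k+2c_{k+1}\notin\Lambda_{k+1}.$$
This is possible because the index of $\Lambda_{k+1}$ in $\Lambda_k$ is an odd prime.

For $l\ge k$ we have $\|u(\cdot+c_l)-u_k(\cdot+c_k)\|=\|u-u_k\|$. So $u(\cdot+c_l)$ converges uniformly to some $u^*$, and $(L,u^*(\cdot-c_k))$ is within $\delta_k$ of $f_k$. In particular $f^*=(L,u^*)$ is within $\delta_0$ of $f$. By continuity, $\Phi(f^*)=0$.

Suppose $Q_x(f^*)\cong Q_y(f^*)$. Then for each $k$, either $x-y\in\Lambda_k$ or $x+y+2c_k\in\Lambda_k$. The second alternative fails for infinitely many $k$. Hence $x=y$. ∎

## 7. Starting the induction

We need good pairs with $\Lambda=2\mathbb Z^2$, for which $\Lambda^*=\pi\mathbb Z^2$.

### 7.1 Common calculations

An element of $\mathcal U_\Lambda$ takes a value $d$ on $(-\frac12,\frac12)+2\mathbb Z^2$ and the value $-d$ elsewhere. Put $a=L(e_1-e_2)$ and $b=L(e_1+e_2)$, so that $a\times b=2$. All tiles are congruent, with area $2$ and perimeter
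$$\Pi(L,d)=|a+2d|+|a-2d|+|b+2d|+|b-2d|.$$
A solution of $\Pi=p$ is regular if the differential of $\Pi$ is nonzero there. It is separated if the four side lengths are distinct.

Write $\theta=(\alpha,\beta)$. The space $W_\theta$ is spanned by the plane waves $Ue^{i\omega\cdot v}$, $U\in\mathbb C^2$, with $\omega=\theta$ or $\omega=\theta+(\pi,0)$. Put
$$\xi_\pm=\tfrac12(\alpha\pm\beta),\qquad X=\tan\xi_-,\qquad Y=\tan\xi_+ .$$
When $X,Y$ are finite, the *plane wave of amplitude $U$* means $Ue^{i\theta\cdot v}/(2i\cos\xi_-\cos\xi_+)$.

Take $d=0$, so that the tiles are parallelograms. We omit the exponential factors in $x$ from now on. The plane wave changes the two sides $a$ of $Q_x$ by $X(1\pm iY)U$ and the two sides $b$ by $Y(1\pm iX)U$. The area of a quadrangle is the cross product of the means of its opposite sides. Hence, for plane waves $w,w'$,
$$Aw=\big(U\times(Xb-Ya),\ \ 2(X\hat a+Y\hat b)\cdot U\big), \tag{11}$$
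and the two components of $B(w,w')$ are
$$\begin{aligned}B_{\rm area}&=(XY'-X'Y)\,U\times U',\\ B_{\rm per}&=\frac{2XX'(1-YY')}{|a|}(\hat a\times U)(\hat a\times U')+\frac{2YY'(1-XX')}{|b|}(\hat b\times U)(\hat b\times U').\end{aligned} \tag{12}$$

We record three facts.

**(F1)** In these coordinates the curve $\sin\beta=\kappa\sin\alpha$, with $\kappa=\frac{c-1}{c+1}$, is $Y=cX$. Replacing $\kappa$ by $-\kappa$ replaces $c$ by $1/c$. The slope of the curve is $d\xi_+/d\xi_-=c(1+X^2)/(1+Y^2)$.

**(F2)** *For $d=0$, a plane wave with real amplitude $U\ne0$ and $XY\ne0$ satisfies (T3).*

If $S(\operatorname{Re}\zeta w)(x)=0$, then $\operatorname{Re}\zeta w$ is an infinitesimal rigid motion of $Q_x$. It changes the sides by $ta^\perp$ and $tb^\perp$ for some $t$. Both changes are multiples of $U$, so $t=0$. Thus $\operatorname{Re}\big(\zeta e^{i\theta\cdot x}(1\pm iY)\big)=0$ for both signs, and $\zeta=0$.

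**(F3)** *Suppose that $D$ is a nonzero multiple of*
$$(\sin^2\beta-\kappa_1^2\sin^2\alpha)(\sin^2\beta-\kappa_2^2\sin^2\alpha), \tag{13}$$
*where $\kappa_1,\kappa_2$ are real and nonzero and $\kappa_1^2\notin\{1,\kappa_2^2\}$. Then every point of $\sin\beta=\kappa_1\sin\alpha$ outside $\pi\mathbb Z^2$ is a simple zero and satisfies (T4).*

Simplicity is clear. Exchanging $\alpha$ and $\beta$ if necessary, assume $|\kappa_1|<1$. The point lies on a graph $\beta=k\pi\pm\arcsin(\kappa_1\sin\alpha)$, whose curvature vanishes exactly at its points in $\pi\mathbb Z^2$.

Suppose $r\theta+\rho$ maps an arc of this graph into $Z$. By analyticity it maps the whole graph into one of the four curves $\sin\beta=\kappa\sin\alpha$, $\kappa\in\{\pm\kappa_1,\pm\kappa_2\}$. The image is the graph of a bounded analytic function on $\mathbb R$. So $|\kappa|<1$, and the image is again a graph of the above form. Comparing least periods gives $r=1$. Comparing points of zero curvature gives $\rho\in\pi\mathbb Z^2$.

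### 7.2 Proof of Theorem 1 for quadrangles

Let $\mathcal L=SL_2(\mathbb R)$ and $p=\sqrt2P>4\sqrt2$. Take $d=0$. Choose $L$ so that the parallelogram has perimeter $p$, has $|a|\ne|b|$, and has angle $\varphi\ne\pi/2$ between $a$ and $b$. Small changes of $|a|$ and $|b|$ can be compensated in the area by changing $\varphi$. So $\partial_L\Pi\ne0$, and the solution is regular.

**The zero set.** The determinant of (11) is a nonzero multiple of
$$X^2|b|\cos\varphi+XY(|b|-|a|)-Y^2|a|\cos\varphi=-|a|\cos\varphi\,(Y-c_1X)(Y-c_2X).$$
The $c_i$ are real and different from $\pm1$, and
$$c_1c_2=-|b|/|a| .$$
Thus $D$ has the form (13) with $\kappa_i=\frac{c_i-1}{c_i+1}$, and (F3) applies to both roots.

The manifold $M$ contains a curve of parallelograms parametrized by $|b|/|a|$. Number the roots so that $c_1$ has nonzero derivative along it. Condition 3 of goodness then holds at every point with $Y=c_1X\ne0$.

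At a point with $Y=cX\ne0$, where $c\in\{c_1,c_2\}$, the kernel of (11) is spanned by $U=b-ca$. Its range is spanned by
$$\big(1,\ |a|(1+c\cos\varphi)\big), \tag{14}$$
which does not depend on $X$. For two such kernel waves, (12) becomes
$$B(w,w')=XX'\left(2(c-c')^2,\ \ 8\left[\frac{1-cc'XX'}{|a|^3}+\frac{(cc')^2(1-XX')}{|b|^3}\right]\right). \tag{15}$$

**The triad.** Put
$$K=\frac{c_2-c_1}{c_1(c_1c_2-1)}>0,\qquad\text{so that}\qquad c_1(1-K)=c_2(1-c_1^2K).$$
Since $c_1^2\ne1$, both $1-K$ and $1-c_1^2K$ are nonzero.

Choose $\theta_1,\theta_2$ on $Y=c_1X$ with distinct $X_1,X_2>0$ and $X_1X_2=K$. By the addition formula for the tangent, $\theta_3=-\theta_1-\theta_2$ has
$$X_3=-\frac{X_1+X_2}{1-K}\ne0,\qquad Y_3=c_2X_3 .$$
Simplicity, (T3) and (T4) follow from (F2) and (F3).

For (T1), the slopes at $\theta_1,\theta_2$ have the sign of $c_1$, and the slope at $\theta_3$ has the opposite sign. At $\theta_1-\theta_2$ we have $X\ne0$ and
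$$\frac YX=\frac{c_1(1+K)}{1+c_1^2K}.$$
This differs from $c_2^{\pm1}$ by its sign, and from $c_1^{\pm1}$ because $c_1^2\ne1$. So $\theta_1-\theta_2\notin Z$.

For (T2), consider first the pair $(1,2)$. The first component of (15) vanishes, and the bracket equals
$$\frac{(1-c_1^2K)(1-c_2^{-2})}{|a|^3}\ne0.$$
So (15) is not a multiple of (14).

For a pair $(i,3)$, the bracket is an affine function of $X_iX_3=-(X_i^2+K)/(1-K)$, with slope
$$\frac{|b|^2-|a|^2}{|a|^4|b|}\ne0.$$
The first entry $2(c_1-c_2)^2$ is constant. So (15) is a multiple of (14) for only finitely many values of $X_1$, and we avoid them.

We have verified every condition of goodness except separation. By Lemma 5 these conditions persist at nearby points of $M$. Since $\partial_L\Pi\ne0$, there are nearby points of $M$ with $a\cdot d\ne0$ and $b\cdot d\ne0$. At such points the four side lengths are distinct, so we have a good pair. Apply Proposition 9 and scale by $1/\sqrt2$. ∎

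### 7.3 Proof of Theorem 2 for quadrangles

Let $\mathcal L=\{I\}$. Then $|a|=|b|=\sqrt2$, and $\hat a,\hat b$ is a positively oriented orthonormal basis. We write amplitudes as $U=(U_a,U_b)$ in this basis.

Take $d=\epsilon(\hat a+c\hat b)$, with $\epsilon>0$ small and $c$ near $\frac12$. Then
$$\Pi=4\sqrt2+2\sqrt2\,\epsilon^2(1+c^2)+O(\epsilon^4).$$
Let $p$ be the value of $\Pi$ at $c=\frac12$. This solution is regular, and it is separated because its side lengths are distinct. The curve $M$ can be parametrized by $c$, with $d\epsilon/dc=O(\epsilon)$.

**A limiting system.** The function $\Psi=\operatorname{per}-\sqrt2\operatorname{area}$ of four vertices is critical at the square of area $2$. Replace $A$ and $B$ by
$$A^\epsilon=\big(d\operatorname{area},\ \epsilon^{-1}d\Psi\big),\qquad B^\epsilon=\big(\epsilon\,d^2\!\operatorname{area},\ d^2\Psi\big).$$
This applies an invertible matrix to the target $\mathbb C^2$ and multiplies $B$ by $\epsilon$. So the triads are unchanged, and $D$ changes by a nonzero factor independent of $\theta$.

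The new system is analytic in $(\epsilon,c)$, including at $\epsilon=0$. By Lemma 5, it suffices to find a triad of the system at $(\epsilon,c)=(0,\frac12)$ with $\partial_cD(\theta_1)\ne0$.

Let $\sigma(x)=\pm1$ for $x\in\pm(\frac12,\frac12)+2\mathbb Z^2$. The displacement $u/\epsilon$ changes each pair of opposite sides of $Q_x$ by $\pm2\sigma(x)(\hat a+c\hat b)$. The second component of $A^0w$ is $d^2\Psi(u/\epsilon,w)$. On plane waves we get $A^0=\operatorname{diag}(1,\sigma)\tilde A$, where
$$\tilde Aw=\sqrt2\,\big(XU_a+YU_b,\ \ 2iXY(U_a+cU_b)\big).$$
By (12), $B^0(w,w')=\big(0,\sqrt2\,R(w,w')\big)$, where
$$R(w,w')=XX'(1-YY')U_bU_b'+YY'(1-XX')U_aU_a'-(XY'-X'Y)\,U\times U' .$$

The determinant of $\tilde A$ is a nonzero multiple of $XY(Y-cX)$. Undoing the normalization of the amplitudes, it becomes a nonzero multiple of $(\cos\beta-\cos\alpha)(\sin\beta-\kappa_1\sin\alpha)$, where $\kappa_1=\frac{c-1}{c+1}$. Hence $D$ has the form (13) with $\kappa_2=1$. In particular, $\partial_cD\ne0$ at points with $Y=cX\ne0$.

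**The triad.** Set $c=\frac12$. Choose $\theta_1,\theta_2$ with $\xi_\pm\in(0,\pi/2)$ and
$$(X_1,Y_1)=(2,1),\qquad(X_2,Y_2)=(\tfrac12,\tfrac14).$$
Their kernel waves $w_1,w_2$ have amplitude $(-\frac12,1)$. Simplicity, (T3) and (T4) for these two points follow from (F2) and (F3).

Put $\theta_3=-\theta_1-\theta_2$ and $\tilde\theta_3=\theta_3+(\pi,0)$. These two points are congruent modulo $\Lambda^*$. At $\tilde\theta_3$ we have $(X,Y)=(0,\frac35)$. This is a simple zero on the line $\xi_-=0$, which is transversal to the tangents at $\theta_1,\theta_2$. The kernel wave $w_3$ is the plane wave of frequency $\tilde\theta_3$ and amplitude $(1,0)$.

At $\theta_1-\theta_2$ we have $(X,Y)=(\frac34,\frac35)$. This is not a zero, since $XY\ne0$ and $Y/X\ne2^{\pm1}$. So (T1) holds.

Finally,
$$R(w_1,w_2)=\tfrac34,\qquad R(w_1,w_3)=\tfrac9{10},\qquad R(w_2,w_3)=\tfrac9{40}.$$
Multiplication by $\sigma$ shifts frequencies by $(\pi,0)$. So the three functions $\operatorname{diag}(1,\sigma)B^0(w_i,w_j)$ are nonzero plane waves with first component zero. Their frequencies are $-\tilde\theta_3,-\theta_2,-\theta_1$ modulo $2\pi\mathbb Z^2$.

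At each of these frequencies $\tilde A$ has rank one and a nonzero first row. Its range therefore contains no nonzero vector with first component zero. This proves (T2).

Thus the pair is good for all small $\epsilon>0$. Apply Proposition 9. Since $L=I$ throughout, the resulting tiling is $O(\epsilon)$-close to the square tiling. Scaling by $1/\sqrt2$ completes the proof. ∎

## References

1. D. V. Anosov and A. B. Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, *Trans. Moscow Math. Soc.* 23 (1970), 1–35.
2. J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
3. P. N. Chung, M. A. Fernandez, Y. Li, M. Mara, F. Morgan, I. Rosa Plata, N. Shah, L. Sordo Vieira and E. Wikner, Isoperimetric pentagonal tilings, *Notices Amer. Math. Soc.* 59 (2012), 632–640; arXiv:1111.6161.
4. M. G. Crandall and P. H. Rabinowitz, Bifurcation from simple eigenvalues, *J. Funct. Anal.* 8 (1971), 321–340.
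5. D. Frettlöh and C. Richter, Incongruent equipartitions of the plane into quadrangles of equal perimeter, arXiv:2004.01034.
6. D. Frettlöh and C. Richter, Fair partitions of the plane into incongruent pentagons, *Contrib. Discrete Math.* 20, no. 1, 12–18; arXiv:2202.01674.
7. A. Kupavskii, J. Pach and G. Tardos, Tilings with noncongruent triangles, *European J. Combin.* 73 (2018), 72–80.
8. M. Laurent, Équations diophantiennes exponentielles, *Invent. Math.* 78 (1984), 299–327.
9. R. Nandakumar, blog post of December 10, 2014, nandacumar.blogspot.com.
10. I. Niven, Convex polygons that cannot tile the plane, *Amer. Math. Monthly* 85 (1978), 785–792.
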